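# An exact formula and optimal bounds for the density of states in a dissipative quantum well

Claude

*Autonomous unpublished manuscript*

## Abstract

We express the density of states of a quantum well with incoherent scattering as a round trip time multiplied by a mean transmission probability. The formula is exact for any potential, any barriers, any profile of the collision rate, and any number of coupled open channels. We then prove that, for a uniform collision rate, the transmission and reflection probabilities of the whole structure at a single energy confine the density of states between two elementary expressions. No phase, derivative, or information on the potential is required. Both bounds are optimal, even if the barriers and the width of the well are known. The upper one is attained at the peak of every Breit-Wigner resonance.

## I. Introduction

The density of states of a quantum well controls the charge stored in a resonant tunneling structure and the sequential current through it. For coherent transport it is proportional to the sum of the dwell times of the incoming channels [1]. Iannaccone and Pellegrini [2] included incoherent processes and obtained

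$$
\rho_w\approx\frac{\tau^i_{rt}}{\pi\hbar}\left[\frac{1-R^{(l)}}{T_1}+\frac{T}{T_2}\right].\tag{1}
$$

Here $T_1$ and $T_2$ are the transmission probabilities of the barriers, and $\tau^i_{rt}$ is a round trip time. The whole structure has transmission probability $T$ and reflection probabilities $R^{(l)}$ and $R^{(r)}$ from the left and the right. Equation (1) requires a single channel, a semiclassical well, opaque barriers, and a small net current. It comes with no estimate of its error.

Exact expressions have since been developed in terms of derivatives of scattering amplitudes [3,4], and the relations among times, poles, zeros, and the density of states have been studied in absorbing systems [5,6]. These expressions need phases and their variation with energy or potential. Inequalities are known among the scattering probabilities themselves [7,8] and, for lossless structures, between transmission and delay times [9].

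For a uniform collision rate $\gamma$, the best restriction by probabilities alone that we can extract from earlier work is

$$
2-R^{(l)}-R^{(r)}-2T\;\le\;\pi\hbar\gamma\rho_w\;\le\;\ln\frac{(1-R^{(l)})(1-R^{(r)})}{T^2}.\tag{2}
$$

The left side counts only the states fed by the electrodes, whose dwell times follow from the absorbed fractions [10]. The right side is a finite-sample form of Kotani's inequality for the Lyapunov exponent [11]. Even for vanishing dissipation, the two sides differ by the factor $1/T$.

In this paper we replace (1) by the exact formula (19), and we determine the full range of densities of states compatible with given probabilities. For one channel the result is

$$
4\,\frac{P-T}{P+T}-2\sigma\;\le\;\pi\hbar\gamma\rho_w\;\le\;2\sigma+
\begin{cases}
4\,\dfrac{Q-T}{Q+T}, & T\ge Q,\\[3mm]
2\ln\dfrac{Q}{T}, & T\le Q,
\end{cases}\tag{3}
$$

where $\sigma=\sqrt{R^{(l)}}+\sqrt{R^{(r)}}$ and

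$$
P=\big(1+\sqrt{R^{(l)}}\big)\big(1+\sqrt{R^{(r)}}\big),\qquad Q=\big(1-\sqrt{R^{(l)}}\big)\big(1-\sqrt{R^{(r)}}\big).
$$

Its extension to any number of channels is (26).

Several of our tools are borrowed. The admittance matrices, and identities such as (12), are standard in Kotani's theory and its extension to strips [11,12]. The matrix $\Lambda$ below is a power-wave reflection coefficient [13], whose hyperbolic geometry is familiar from impedance matching [14]. The inequality (21), the bounds that follow from it, and their optimality are, to our knowledge, new.

Section II relates the scattering probabilities to a round trip time. The exact formula is derived in Sec. III and the bounds in Sec. IV. In Sec. V we compare them with the semiclassical and Breit-Wigner results. The wells that approach the bounds are constructed in the Appendix.

## II. Transmission and reflection probabilities for arbitrary structures

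Let the barriers occupy $(a,0)$ and $(w,b)$, and the well $(0,w)$. The wave function has $N$ components and the Hamiltonian is

$$
H=-\frac{\hbar^2}{2}\frac{d}{dx}\frac{1}{m(x)}\frac{d}{dx}+V(x)-\frac{i\hbar}{2}\gamma(x).\tag{4}
$$

The potential $V$ is a Hermitian $N\times N$ matrix; it need not be real, so time reversal symmetry is not assumed. The mass $m>0$ and the collision rate $\gamma\ge0$ are scalars, and $\gamma=0$ outside the well. The functions $V$, $\gamma$, $m$, and $1/m$ are bounded and piecewise continuous.

In each electrode $m$ and $V$ are constant and all $N$ channels are open at the energy $E$. We denote by $k$ and $v=\hbar k/m$ the positive wave vector and velocity matrices of the electrode under consideration.

The mean free path model of Ref. [2], with complex wave vector $k(x)+i/2l$, is the case $N=1$, $\gamma=\hbar k(x)/ml$, with $V$ shifted by $\hbar^2/8ml^2$. In a flat well this rate is uniform.

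We write $\mu=m/\hbar$, use a prime for $d/dx$, and set $\mathrm{Re}\,X=(X+X^\dagger)/2$ and $\mathrm{Im}\,X=(X-X^\dagger)/2i$. The Schrödinger equation becomes

$$
\psi'=i\mu\phi,\qquad \phi'=\left[\frac{2i}{\hbar}(E-V)-\gamma\right]\psi .\tag{5}
$$

Let $\Phi_+$ be the matrix solution equal to $v^{-1/2}e^{ik(x-b)}$ for $x\ge b$, and $\Phi_-$ the one equal to $v^{-1/2}e^{-ik(x-a)}$ for $x\le a$. Their current matrices $J_\pm=\pm\mathrm{Re}\,[\Phi_\pm^\dagger\Phi_\pm'/i\mu]$ satisfy

$$J_\pm'=\mp\gamma\,\Phi_\pm^\dagger\Phi_\pm,\qquad J_+(b)=J_-(a)=1.$$

Hence $J_\pm\ge1$, and $\Phi_\pm$ is invertible everywhere. We can therefore define

$$
Y_\pm=\pm\frac{1}{i\mu}\Phi_\pm'\Phi_\pm^{-1},\qquad
u_\pm=\mathrm{Re}\,Y_\pm=(\Phi_\pm^\dagger)^{-1}J_\pm\Phi_\pm^{-1}>0,\qquad
Z=(Y_++Y_-)^{-1}.\tag{6}
$$

By (5), the admittances $Y_\pm$ obey

$$
\pm Y_\pm'+i\mu Y_\pm^2=\frac{2i}{\hbar}(E-V)-\gamma .\tag{7}
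$$

The jump condition for the retarded Green's function gives $G(x,x)=2Z/i\hbar$. The local density of states, with a factor 2 for spin, is thus

$$
\rho(x)=-\frac2\pi\,\mathrm{Im\,Tr}\,G(x,x)=\frac{4}{\pi\hbar}\,\mathrm{Re\,Tr}\,Z ,\tag{8}
$$

and we set $\rho_w=\int_0^w\rho\,dx$. As in Ref. [2], this counts the states reached through a collision as well as those fed by the electrodes.

Since $J_+\ge1$, the amplitude of the wave incident from the left in $\Phi_+$ is invertible. The transmission and reflection matrices are then defined by

$$
\Phi_+t^{(l)}=v^{-1/2}\left[e^{ik(x-a)}+e^{-ik(x-a)}r^{(l)}\right],\qquad x\le a .\tag{9}
$$

Using $Y_-(a)=v$, we find

$$
\Phi_+(a)\,t^{(l)}=2Z(a)v^{1/2},\qquad t^{(l)\dagger}J_+(a)\,t^{(l)}=1-r^{(l)\dagger}r^{(l)} .\tag{10}
$$

The mirror relations at $b$ hold for $\Phi_-$, $t^{(r)}$, and $r^{(r)}$.

The system (5) is traceless, so the determinant of its fundamental matrix, which is $\det\Phi_+\det\Phi_-/\det Z$, is constant. Evaluating it at $a$ and $b$ gives $\det t^{(l)}=\det t^{(r)}$.

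The scattering data we shall use are the product $D=|\det t^{(l)}|^2$ of the transmission eigenvalues, and the singular values $s_j^{(l)}$ and $s_j^{(r)}$ of the reflection matrices, in increasing order. For one channel they are $T$, $\sqrt{R^{(l)}}$, and $\sqrt{R^{(r)}}$.

We define the round trip time of an interval $\Omega\subseteq(a,b)$ as

$$
\tau_\Omega=\int_\Omega d\tau,\qquad d\tau=\mathrm{Tr}\,\big(u_+^{-1}+u_-^{-1}\big)\,dx .\tag{11}
$$

For one channel, $u_+$ and $u_-$ are the ratios of current to density for electrons incident from the left and from the right. Thus $\tau_\Omega$ is the time needed to cross $\Omega$ and return at the local flow velocity, in the sense of Ref. [15]. It differs from $\tau_{rt}^i$, because it includes the slowing of the flow by reflections.

From (6) we have $(\ln\det J_\pm)'=\mp\gamma\,\mathrm{Tr}\,u_\pm^{-1}$. Integrating and using (10), we obtain

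$$
\frac12\int_0^w\gamma\,d\tau=L,\qquad
L\equiv\frac12\ln\frac{\prod_j\big[1-(s_j^{(l)})^2\big]\big[1-(s_j^{(r)})^2\big]}{D^2}.\tag{12}
$$

For a uniform rate, the round trip time of the well is therefore fixed by the scattering data: it equals $2L/\gamma$.

## III. Density of states and round trip time

### A. Reflection matrix at a section of the structure

Write $Y_+=u_++iB$ with $B$ Hermitian. The difference of the two equations (7), and the Hermitian part of the first, give

$$
Z'=i\mu\,(Y_+Z+ZY_+-1),\qquad u_+'=Wu_++u_+W,\tag{13}
$$

where $W=\mu B-\gamma u_+^{-1}/2$ is Hermitian.

Let $C$ solve $C'=CW$ with $C(a)=u_+(a)^{1/2}$. Then $C^\dagger C$ and $u_+$ satisfy the same linear equation with the same initial value, so $C^\dagger C=u_+$. We introduce

$$
K=CC^\dagger>0,\qquad \Lambda=2CZC^\dagger-1 .\tag{14}
$$

Differentiation gives

$$
\Lambda'=2C(WZ+Z'+ZW)C^\dagger=2i\mu\,C(u_+Z+Zu_+-1)C^\dagger-\gamma\,C(u_+^{-1}Z+Zu_+^{-1})C^\dagger .
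$$

Since $Cu_+^{\pm1}=K^{\pm1}C$, this can be written with anticommutators as

$$
\Lambda'=i\mu\{K,\Lambda\}-\frac\gamma2\{K^{-1},1+\Lambda\}.\tag{15}
$$

The potential now enters only through the positive matrix $K$.

The identity $Z+Z^\dagger=2Z^\dagger(u_++u_-)Z=2Z(u_++u_-)Z^\dagger$ implies

$$
1-\Lambda^\dagger\Lambda=4CZ^\dagger u_-ZC^\dagger,\qquad
1-\Lambda\Lambda^\dagger=4CZu_-Z^\dagger C^\dagger .\tag{16}
$$

Both matrices are positive, so the singular values $s_1\le\dots\le s_N$ of $\Lambda$ are smaller than one. The numbers $\mathcal T_j(x)=1-s_j^2$ are the transmission eigenvalues between the two parts of the structure separated by $x$, when each part, with its collisions, is regarded as a reservoir.

By (16), the $\mathcal T_j$ are the eigenvalues of $4Z^\dagger u_+Zu_-$. At $x=a$ we have $u_-=v$, and (10) gives

$$4v^{1/2}Z^\dagger u_+Zv^{1/2}=1-r^{(l)\dagger}r^{(l)}.$$

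Hence $s_j(a)=s_j^{(l)}$. The same argument applied to $4Z^\dagger u_-Zu_+$ gives $s_j(b)=s_j^{(r)}$.

### B. Exact formula

Let $\Lambda=\sum_js_jf_je_j^\dagger$ be a singular value decomposition, and define

$$
p_j=\tfrac12\big(e_j^\dagger K^{-1}e_j+f_j^\dagger K^{-1}f_j\big),\qquad
q_j=\mathrm{Re}\,f_j^\dagger K^{-1}e_j,\qquad
d\tau_j=\frac{2(p_j+s_jq_j)}{1-s_j^2}\,dx .\tag{17}
$$

Positivity of $K$ gives $p_j>0$ and $|q_j|\le p_j$, so $d\tau_j>0$. Where several $s_j$ coincide we average $d\tau_j$ over the group, which makes it independent of the choice of singular vectors.

These times add up to (11). Indeed, (14) and (16) give

$$(1+\Lambda)(1-\Lambda^\dagger\Lambda)^{-1}(1+\Lambda^\dagger)=Cu_-^{-1}C^\dagger .$$

Multiplying by $K^{-1}$ and taking the trace, we get

$$
\mathrm{Tr}\,u_-^{-1}=\sum_j\frac{(e_j+s_jf_j)^\dagger K^{-1}(e_j+s_jf_j)}{1-s_j^2}.
$$

Adding $\mathrm{Tr}\,u_+^{-1}=\sum_jf_j^\dagger K^{-1}f_j$, we obtain $d\tau=\sum_jd\tau_j$.

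On the other hand, (8) and (14) yield

$$
\pi\hbar\rho(x)=2\,\mathrm{Re\,Tr}\,[K^{-1}(1+\Lambda)]=2\sum_j(p_j+s_jq_j).\tag{18}
$$

The density of states of any interval $\Omega$, which may include portions of the barriers, is therefore

$$
\boxed{\;\rho_\Omega=\frac{1}{\pi\hbar}\sum_j\int_\Omega\mathcal T_j\,d\tau_j=\frac{\tau_\Omega}{\pi\hbar}\,\overline{\mathcal T}\;}\tag{19}
$$

where $\overline{\mathcal T}$ is the average of the $\mathcal T_j$ over the round trip. This formula has the structure of (1), but involves no approximation. We show next that the scattering data restrict $\overline{\mathcal T}$.

## IV. Density of states from the scattering probabilities

### A. Variation of the transmission eigenvalues along the well

The matrix $\Lambda$ and its ordered singular values are Lipschitz functions of $x$, hence differentiable almost everywhere. At such points $s_j'=\mathrm{Re}\,f_j^\dagger\Lambda'e_j$. This is first order perturbation theory for the Hermitian matrix with off-diagonal blocks $\Lambda$ and $\Lambda^\dagger$, whose eigenvalues are $\pm s_j$.

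Degeneracies do not affect this formula. Ordered eigenvalues that touch at a point of differentiability have equal derivatives there, so the perturbation is a multiple of the identity on their common eigenspace.

The first term of (15) contributes $i\mu s_j(f_j^\dagger Kf_j+e_j^\dagger Ke_j)$, which is imaginary. We are left with

$$
s_j'=-\gamma\,(q_j+s_jp_j).\tag{20}
$$

In particular, the $s_j$ are constant across the barriers. Moreover,

$$(p_j+s_jq_j)\pm(q_j+s_jp_j)=(1\pm s_j)(p_j\pm q_j)\ge0 .$$

If we set $s_j=\tanh\chi_j$, so that $\mathcal T_j=\mathrm{sech}^2\chi_j$, comparison of (20) with (17) gives

$$
|d\chi_j|\le d\xi_j,\qquad d\xi_j\equiv\tfrac12\gamma\,d\tau_j .\tag{21}
$$

The inequality survives the average over a degenerate group, because $\chi_j'$ is common to the group.

Thus, whatever the potential, $\chi_j$ is a function of $\xi_j$ with slope between $-1$ and $1$. It goes from $\chi_j^{(l)}=\mathrm{artanh}\,s_j^{(l)}$ to $\chi_j^{(r)}=\mathrm{artanh}\,s_j^{(r)}$ over an interval of length $L_j=\int d\xi_j$. By (12), $\sum_jL_j=L$. The excess lengths

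$$
\Delta_j=L_j-\big|\chi_j^{(l)}-\chi_j^{(r)}\big|,\qquad
\Delta=\sum_j\Delta_j=L-\sum_j\big|\chi_j^{(l)}-\chi_j^{(r)}\big|\tag{22}
$$

are nonnegative, and $\Delta$ depends only on the scattering data. For $0\le\xi\le L_j$, the path lies between two broken lines:

$$
\max\big(\chi_j^{(l)}-\xi,\ \chi_j^{(r)}-L_j+\xi\big)\le\chi_j(\xi)\le\min\big(\chi_j^{(l)}+\xi,\ \chi_j^{(r)}+L_j-\xi\big).\tag{23}
$$

Let $\chi_j^>$ and $\chi_j^<$ be the larger and the smaller end value. The upper line peaks at $\chi_j^>+\Delta_j/2$, and the lower one descends to $\chi_j^<-\Delta_j/2$.

### B. Upper and lower bounds

Let $\chi_{\max}$ and $\chi_{\min}$ be the largest and the smallest of the $2N$ end values. Define the nonincreasing function $g(\chi)=\mathrm{sech}^2\chi$ for $\chi\ge0$ and $g(\chi)=1$ for $\chi<0$. A first consequence of (23), valid for any collision profile and any $\Omega$, is

$$
g(\chi_{\max}+\Delta/2)\le\overline{\mathcal T}\le g(\chi_{\min}-\Delta/2).\tag{24}
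$$

We can also eliminate the round trip time. By (19) and (21),

$$
\mathcal N\equiv\pi\hbar\int_0^w\gamma\rho\,dx=2\sum_j\int_0^{L_j}g\big(\chi_j(\xi)\big)\,d\xi .\tag{25}
$$

Integrating $g$ along the two lines in (23), and using $\int_{\chi_j^<}^{\chi_j^>}g\,d\chi=|s_j^{(l)}-s_j^{(r)}|$, we find

$$
4\sum_j\int_0^{\Delta_j/2}g(\chi_j^>+z)\,dz\;\le\;\mathcal N-\mathcal N_0\;\le\;4\sum_j\int_0^{\Delta_j/2}g(\chi_j^<-z)\,dz ,
$$

with $\mathcal N_0=2\sum_j|s_j^{(l)}-s_j^{(r)}|$.

The individual $\Delta_j$ are unknown, but they can be removed. Put $z_0=0$ and $z_j=(\Delta_1+\dots+\Delta_j)/2$. Since $g$ is nonincreasing, the $j$th integral on the left is at least $\int_{z_{j-1}}^{z_j}g(\chi_{\max}+z)\,dz$. Likewise, the $j$th integral on the right is at most $\int_{z_{j-1}}^{z_j}g(\chi_{\min}-z)\,dz$. Summing over $j$, we arrive at

$$
\boxed{\;\mathcal N_-\le\mathcal N\le\mathcal N_+\;}\tag{26}
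$$

where

$$
\mathcal N_-=\mathcal N_0+4\int_0^{\Delta/2}g(\chi_{\max}+z)\,dz,\qquad
\mathcal N_+=\mathcal N_0+4\int_0^{\Delta/2}g(\chi_{\min}-z)\,dz .\tag{27}
$$

For a uniform rate $\mathcal N=\pi\hbar\gamma\rho_w$, and (26) bounds the density of states directly. If we only know that $0<\gamma_1\le\gamma(x)\le\gamma_2$, as may happen in a biased well, then $\mathcal N_-/\gamma_2\le\pi\hbar\rho_w\le\mathcal N_+/\gamma_1$.

For one channel we have

$$e^{\chi^{(l)}+\chi^{(r)}+L}=P/T,\qquad e^{\chi^{(l)}+\chi^{(r)}-L}=T/Q ,$$

and evaluation of (27) gives (3). In this case the two lines in (23) are never more than $\Delta$ apart. Since $|d\ln g/d\chi|\le2$, it follows that

$$
\mathcal N_+\le e^{2\Delta}\mathcal N_-,\qquad e^{\Delta}=\frac{(1+s^<)(1-s^>)}{T},\tag{28}
$$

where $s^<$ and $s^>$ are the smaller and the larger of $\sqrt{R^{(l)}}$ and $\sqrt{R^{(r)}}$. The bounds therefore merge in the limit of weak dissipation. They coincide whenever $\Delta=0$, and the probabilities then determine the density of states exactly.

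### C. Optimality of the bounds

Fix the energy, the width of the well, a constant mass and a uniform rate $\gamma>0$ in the well, and the two barriers. For $N>1$, let the barriers and the electrodes be diagonal in the channel index. Choose any ordered numbers $s_j^{(l)},s_j^{(r)}\in[0,1)$ and any $D>0$ such that $\Delta\ge0$. Finally, choose any number in $[\mathcal N_-,\mathcal N_+]$.

*There are smooth potentials in the well whose scattering data, and whose value of $\pi\hbar\gamma\rho_w$, are arbitrarily close to the chosen numbers.*

To prove this, we use the result of the Appendix. For one channel, every nonnegative path $\chi(\xi)$ with slope between $-1$ and $1$ can be approached by actual wells, in the sense that its end values, its length, and the integral (25) are all approached.

The upper line in (23) is such a path, and so is the positive part of the lower line. Their convex combinations give every value of $\mathcal N$ between $\mathcal N_-$ and $\mathcal N_+$. This settles the case $N=1$.

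For $N>1$ we take $V$ diagonal and distribute $\Delta$ among the channels. Each distribution gives an interval of values of $\mathcal N$, whose ends depend continuously on the $\Delta_j$. The union of these intervals is thus an interval. It contains $\mathcal N_-$, obtained by assigning all of $\Delta$ to the channel with end value $\chi_{\max}$. It also contains $\mathcal N_+$, obtained by assigning all of $\Delta$ to the channel with end value $\chi_{\min}$. This completes the proof.

Consequently, no bound that is continuous in the scattering data can improve on (26), even if it is allowed to depend on $T_1$, $T_2$, and $w$. The statement refers to the class of all potentials; restrictions on the depth or the shape of the well may narrow the range.

The hypothesis that all channels are open is needed for the upper bound. A closed channel decoupled from the others would add states without changing any probability.

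## V. Comparison with semiclassical and Breit-Wigner formulas

In this section we take $N=1$. For coherent transport, (20) gives $\mathcal T=T$ everywhere, and (11) gives $\tau_\Omega=(\tau_D^{(l)}+\tau_D^{(r)})/T$, where $\tau_D^{(l)}$ and $\tau_D^{(r)}$ are the dwell times. Equation (19) then reduces to the relation of Ref. [1].

To recover (1), consider a classically allowed point with velocity $v$. Introduce local reflection coefficients by $Y_+=v(1-r_r)/(1+r_r)$ and $Y_-=v(1-r_l)/(1+r_l)$. With $c=r_lr_r$, the integrand of (19) is

$$
\mathcal T\,d\tau=\frac{2\,dx}{v}\left[\frac{1-|c|^2}{|1-c|^2}+\mathrm{Re}\,\frac{r_l+r_r}{1-c}\right].\tag{29}
$$

In a semiclassical well, $c$ is constant and the second term oscillates. The first term is the factor $F(c)$ of Ref. [2], which reduces to the bracket in (1) for opaque barriers. Neglecting the oscillating term thus gives (1), with the classical round trip time $2\int dx/v$.

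Next consider the peak of a Breit-Wigner resonance, with partial widths $\Gamma_1$, $\Gamma_2$, and $\Gamma_i=\hbar\gamma$, and total width $\Gamma$. Writing $y_n=1-2\Gamma_n/\Gamma$ for $n=1,2$, we have

$$
R^{(l)}=y_1^2,\qquad R^{(r)}=y_2^2,\qquad T=(1-y_1)(1-y_2),\qquad
\pi\hbar\gamma\rho_w=\frac{4\Gamma_i}{\Gamma}=2(y_1+y_2).\tag{30}
$$

If both $y_n$ are nonnegative, then $T=Q$ and the upper bound in (3) is $2(y_1+y_2)$. If one of them is negative, (28) gives $\Delta=0$, and both bounds equal $2(y_1+y_2)$. The Breit-Wigner peak therefore has the largest density of states that any structure with the same probabilities can have.

The upper bound remains close to (1) when the Breit-Wigner expansion fails. Take a flat well at resonance, put $h=w/2l$, and let $T_1,T_2\to0$. The semiclassical amplitudes of Ref. [2] give $c\to e^{-2h}$ and

$$
1-R^{(l)}\simeq T_1\coth h,\qquad 1-R^{(r)}\simeq T_2\coth h,\qquad T\simeq\frac{T_1T_2}{4\sinh^2h}.
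$$

Hence $Q/T\to\cosh^2h$ and $\mathcal N_+\to4(1+\ln\cosh h)$, while (1) with $\tau^i_{rt}=2w/v$ gives $\mathcal N=4h\coth h$. The difference has derivative $4(h-\tanh h)/\sinh^2h$, so it increases from $0$ to $4(1-\ln2)$. The ratio of the two expressions tends to one for both long and short mean free paths.

Finally, we compare (3) with (2). By optimality, (3) is never weaker, and its advantage in the upper bound can be arbitrarily large. For a symmetric Breit-Wigner peak with $\Gamma_i\gg\Gamma_1$, the right side of (2) grows as $2\ln(\Gamma_i/\Gamma_1)$, whereas (3) gives the exact value, which is less than 4.

As an example, take $R^{(l)}=0.25$, $R^{(r)}=0.81$, and $T=0.14$. Equation (2) places $\pi\hbar\gamma\rho_w$ between $0.66$ and $1.99$, and (3) places it between $0.82$ and $0.91$. For large $\Delta$ the interval (3) can still be wide. By Sec. IV C, this is an intrinsic limit on the information carried by the three probabilities.

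## VI. Summary

We have written the density of states of a dissipative quantum well exactly as a round trip time multiplied by a mean transmission probability. The formula needs neither a smooth potential nor opaque barriers, and it holds for any number of coupled open channels.

The transmission eigenvalues that enter it can vary along the well only at a rate set by the collisions. This gives explicit upper and lower bounds on the density of states in terms of the collision rate and the scattering probabilities at one energy. Every value between the bounds can be approached by a suitable well, so they cannot be improved without further information.

## Appendix

Let $N=1$, and let $\mu$ and $\gamma>0$ be constant in the well. We construct potentials that approach a given path $\chi(\xi)\ge0$, $0\le\xi\le L$, with slope between $-1$ and $1$.

We first show that the flow velocity can be prescribed. The second barrier fixes $Y_+(w)$, and the first fixes $Y_-(0)$. Given a smooth positive function $u$ on $[0,w]$, set

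$$
B=\frac{u'+\gamma}{2\mu u},\qquad V=E-\frac\hbar2\left[B'+\mu(u^2-B^2)\right].\tag{A1}
$$

This potential is real and smooth, and $u+iB$ solves (7) with the upper sign. If $u(w)$ and $u'(w)$ are chosen so that $u+iB=Y_+$ at $w$, then $Y_+=u+iB$ throughout the well.

We choose $u(0)$ and $u'(0)$ so that $u(0)=u_-(0)e^{2\chi(0)}$ and $B(0)=-\mathrm{Im}\,Y_-(0)$. This gives $\Lambda(0)=\tanh\chi(0)$. Apart from these four boundary values, $u$ is arbitrary.

With $d\vartheta=2\mu u\,dx$ and $d\alpha=\gamma\,dx/u$, Eqs. (15), (17), and (18) become

$$
d\Lambda=i\Lambda\,d\vartheta-(1+\Lambda)\,d\alpha,\qquad
d\xi=\frac{1+\mathrm{Re}\,\Lambda}{1-|\Lambda|^2}\,d\alpha,\qquad
d\mathcal N=2(1+\mathrm{Re}\,\Lambda)\,d\alpha .\tag{A2}
$$

The first equation is linear. Its solution and the integrals of the other two depend continuously on $u$ and $1/u$ in the $L^1$ norm, as long as $|\Lambda|$ stays away from one.

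Any positive step function can be replaced by a smooth positive function with the four required boundary values, with arbitrarily small changes of $u$ and $1/u$ in that norm. It is therefore enough to solve (A2) for step functions. We use three kinds of layers.

1. **Attenuating layer.** Take $u=\epsilon$ and thickness $\epsilon\alpha/\gamma$, with $\alpha$ fixed. The angle $\vartheta$ is $O(\epsilon^2)$, so a real $\Lambda=\tanh\eta$ remains real in the limit $\epsilon\to0$. Equation (A2) then gives $d\eta=-d\xi$. Thus $\chi=|\eta|$ has slope $-1$ when $\Lambda>0$ and slope $+1$ when $\Lambda<0$.

2. **Reversing layer.** Take $u=1/\epsilon$ and thickness $\pi\epsilon/2\mu$. Then $\vartheta=\pi$ and $\alpha=O(\epsilon^2)$. In the limit, $\Lambda$ changes sign, while $\xi$ and $\mathcal N$ do not change.

3. **Filling layer.** Take thickness $d$ and $u=\pi n/\mu d$, with $n$ an integer. Then $\vartheta=2\pi n$ and $\alpha=\gamma\mu d^2/\pi n$. As $n\to\infty$, the layer leaves $\Lambda$, $\xi$, and $\mathcal N$ unchanged.

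A finite sequence of layers of the first two kinds reproduces, as $\epsilon\to0$, any nonnegative broken line with slopes $\pm1$. Their total thickness tends to zero, and one layer of the third kind fills the rest of the well.

These broken lines approximate the given path uniformly, with the same length and end values. To see this, divide $[0,L]$ into short intervals, and on each of them join the end values by first rising and then falling with unit slope. The integral (25) converges because $g$ is continuous.

Hence the end values of $\chi$, the length $L$, and $\mathcal N$ are all approached by actual wells. By (12), so is the transmission probability.
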